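# The pseudocyclic fusions of the elliptic scheme of PGL(2, 2^m)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hollmann and Xiang proved that the orbital scheme of $\mathrm{P\Gamma L}(2,2^m)$ on the exterior lines of a conic is pseudocyclic when $m$ is an odd prime. We prove a converse and a uniqueness theorem among all $\mathrm{PGL}(2,2^m)$-invariant association schemes on these lines, whether or not they are orbital schemes. A proper pseudocyclic fusion exists only when $m$ is prime, and it is always $\mathrm{P\Gamma L}(2,2^m)$-invariant. It equals the scheme of Hollmann and Xiang, except possibly when $2^m-1$ is a Mersenne prime with $m\ge13$.

## 1. Introduction

Throughout,
$$m\ge3,\qquad q=2^m,\qquad N=q-1,\qquad n=q/2-1 .$$
The orbitals of $\mathrm{PGL}(2,q)$ on the $qN/2$ exterior lines of a nonsingular conic in $\mathrm{PG}(2,q)$ form a symmetric association scheme $\mathcal X$ with $n$ classes, the *elliptic scheme*.

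A *fusion* of $\mathcal X$ is an association scheme whose relations are unions of relations of $\mathcal X$. Equivalently, it is a scheme on the exterior lines whose relations are all $\mathrm{PGL}(2,q)$-invariant. We call a fusion *proper* if it is neither $\mathcal X$ nor the one-class scheme. Let $\mathcal F$ be the fusion formed by the orbitals of $\mathrm{P\Gamma L}(2,q)$. A scheme is *pseudocyclic* if its nontrivial multiplicities are all equal.

### Previous results

- Hollmann [4] proved that $\mathcal X$ is pseudocyclic. Hollmann and Xiang [5] proved that $\mathcal F$ is pseudocyclic if $m$ is an odd prime.
- Muzychuk and Ponomarenko [9] generalized the second result. Fusing a commutative pseudocyclic scheme along a group of algebraic automorphisms that is semiregular on the nontrivial relations gives a pseudocyclic scheme.
- Bamberg, Giudici, Liebeck, Praeger and Saxl [1, Lemma 6.2] proved that a group $G$ with $\mathrm{PGL}(2,q)<G\le \mathrm{P\Gamma L}(2,q)$ is $3/2$-transitive in this action exactly when $m$ is prime. The classification of $3/2$-transitive groups [1, 8] determines the pseudocyclic fusions that are *orbital schemes of groups*. These are studied further in [3].

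Other fusions of $\mathcal X$ exist for composite $m$; see [6]. To my knowledge, there was no converse or uniqueness result for arbitrary pseudocyclic fusions.

### The new result

**Theorem.**

1. $\mathcal X$ has a proper pseudocyclic fusion if and only if $m$ is a prime at least $5$.
2. Every proper pseudocyclic fusion of $\mathcal X$ is a fusion of $\mathcal F$. In other words, its relations are $\mathrm{P\Gamma L}(2,q)$-invariant.
3. Let $m\ge5$ be prime. If $2^m-1$ is composite, or if $m\in\{5,7\}$, then $\mathcal F$ is the only proper pseudocyclic fusion of $\mathcal X$.
4. If $2^m-1$ is prime, then the number $e$ of classes of any proper pseudocyclic fusion other than $\mathcal F$ divides $n/m$ and satisfies $e<\sqrt{8q}$. There is at most one such fusion for each $e$.

The classification is therefore complete unless $2^m-1$ is a Mersenne prime with $m\ge13$. For those $m$, of which there are ten below $1000$, I have not been able to exclude the coarse fusions allowed by part 4.

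The proof shows that a pseudocyclic fusion must also be a fusion with respect to two further bases of the Bose–Mesner algebra. One consists of cosines modulo $N$, the other of Walsh functions of binary digits. We then compare these two structures. The proof uses neither the classification of finite simple groups nor a computer.

## 2. Quoted results

Let $\mathrm{Tr}:\mathbb F_q\to\mathbb F_2$ be the trace and $T$ its kernel. As in [5], identify the exterior lines with the pairs $(x,y)\in\mathbb F_q^2$ with $\mathrm{Tr}(xy)=1$. For $a\in T$, the pairs $(x,y)$ and $(z,u)$ are in relation $a$ if
$$x^2u^2+y^2z^2+(x+z)(y+u)=a .$$
Let $A_a$ be the adjacency matrix of this relation, so that $A_0=I$.

**(Q1)** [5, Theorems 2.1–2.3] These are the relations of $\mathcal X$. All nontrivial valencies and multiplicities equal $q+1$. The intersection number $p_{aa}^c$ is even for $a,c\neq0$, since it is a sum of numbers of solutions of equations $z^2+z=\text{const}$.

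**(Q2)** [2, Proposition 2.2.7] A pseudocyclic scheme has equal nontrivial valencies.

A *Schur ring* over a finite group $G$ is a subalgebra of $\mathbb C[G]$ spanned by the sums over the parts of a partition of $G$. The parts are called *basic sets*. They must include $\{1\}$ and be permuted by inversion.

**(Q3)** (Leung–Man [7]) A Schur ring with more than two basic sets over a finite cyclic group $G$ satisfies one of the following:

- (a) The basic sets are the orbits of a subgroup of $\mathrm{Aut}(G)$.
- (b) $G=G_1\times G_2$ with both factors nontrivial, and the basic sets are the products of basic sets of Schur rings over $G_1$ and $G_2$.
- (c) There are subgroups $1<L\le U<G$ such that $U$ is a union of basic sets and each basic set outside $U$ is a union of $L$-cosets.

**(Q4)** (Ramanujan–Nagell [10]) If $x$ is a positive integer and $x^2+7$ is a power of $2$, then $x\in\{1,3,5,11,181\}$.

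We also use Dirichlet's theorem that $L(1,\chi)\ne0$ for every nonprincipal Dirichlet character $\chi$. The symbol $[\,\mathcal P\,]$ is $1$ if the statement $\mathcal P$ holds and $0$ otherwise.

## 3. Three bases of the Bose–Mesner algebra

Let $\zeta$ be a primitive $N$-th root of unity over $\mathbb Q_2$, and put $\mathcal O=\mathbb Z_2[\zeta]$, where $\mathbb Z_2$ denotes the $2$-adic integers. Identify $\mathcal O/2\mathcal O$ with $\mathbb F_q$. Let $\omega:\mathbb F_q^*\to\langle\zeta\rangle$ be the Teichmüller character, so $\omega(t)\equiv t \pmod 2$. Fix also an embedding of $\mathbb Q(\zeta)$ in $\mathbb C$.

Let $V=(\mathbb Z/N)/\{\pm1\}$, a set of size $q/2$. We regard functions on $V$ as even functions on $\mathbb Z/N$. For $t\in\mathbb F_q\setminus\{0,1\}$ and $a\in T$, put
$$C_t(k)=\omega(t)^k+\omega(t)^{-k},\qquad P_a(k)=1+2\sum_{t\in S_a}\omega(t)^k,$$
where
$$S_a=\{t\in\mathbb F_q\setminus\{0,1\}:\mathrm{Tr}(a/(1+t))=1\}.$$
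The constant $1$ and the $n$ distinct functions $C_t$ form a basis of $\mathbb C^V$.

The character table of $\mathcal X$ is known; see for example [11]. We derive it in the form we need.

**Lemma 1.** The map $A_a\mapsto P_a$ is an isomorphism from the Bose–Mesner algebra of $\mathcal X$ onto $\mathbb C^V$, and evaluation at $0$ gives the valencies. The bases $\{P_a\}$ and $\{1,C_t\}$ span the same $\mathbb Z[\frac12]$-module.

*Proof.* Fix an exterior line $(x,y)$ and $\lambda\in\mathbb F_q^*$. Put $Y=xy$ and $U=xu$. The pair $(\lambda x,u)$ is in relation $a$ with $(x,y)$ exactly when
$$U^2+(1+\lambda)U=a+\lambda^2Y^2+(1+\lambda)Y .$$
Taking traces gives $\mathrm{Tr}(\lambda U)=\mathrm{Tr}(Y)=1$, so every solution is an exterior line.

For $\lambda=1$ there is one solution. For $\lambda\neq1$, the right side divided by $(1+\lambda)^2$ has trace $\mathrm{Tr}(a/(1+\lambda^2))+1$. So there are two solutions if $\lambda^2\in S_a$, and none otherwise.

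Hence $(x,y)\mapsto\omega(x)^{2k}$ is an eigenvector of $A_a$ with eigenvalue $P_a(k)$, and our map is an algebra homomorphism. The eigenvector is constant when $k=0$.

The substitution $t(s)=1+1/s$ matches the nonzero cosets $s+\mathbb F_2$ with the pairs $\{t,t^{-1}\}$. Summing over these cosets, and then applying Fourier inversion on $\mathbb F_q/\mathbb F_2$, we get
$$P_a=1+\sum_s\bigl(1-(-1)^{\mathrm{Tr}(as)}\bigr)C_{t(s)},\qquad \sum_{a\in T}(-1)^{\mathrm{Tr}(as)}P_a=-\frac q2\,C_{t(s)} .$$
Since $P_0=1$, the remaining assertions follow. ∎

We have $P_{a^2}(k)=P_a(2k)$. The scheme $\mathcal F$ arises by merging the relations along the orbits of $a\mapsto a^2$, so its algebra consists of the functions invariant under $k\mapsto2k$. If $m$ is an odd prime, then $3\nmid N$, and all orbits of doubling on $V\setminus\{0\}$ have size $m$. This recovers the theorem of [5] that $\mathcal F$ is pseudocyclic, with $n/m$ classes. It is proper when $m\ge5$.

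For the third basis, write an integer $0\le k\le N$ as $\sum_{i=0}^{m-1}k_i2^i$ with $k_i\in\{0,1\}$. Passing from $k$ to $N-k$ complements all digits. This identifies $V$ with $\mathbb F_2^m/\langle(1,\dots,1)\rangle$. The characters of this group are the *Walsh functions*
$$w_J(k)=(-1)^{\sum_{i\in J}k_i},$$
where $J$ runs over the *even sets*, that is, the subsets of $\mathbb Z/m$ of even size.

**Lemma 2.** The bases $\{P_a\}$ and $\{w_J\}$ span the same $\mathcal O$-module.

*Proof.* Let $\Lambda$ be the $\mathcal O$-span of the $P_a$. It is a ring, and $P_a^2\in1+2\Lambda$ by (Q1). Put
$$M=\{g\in\mathcal O^V:2g\in\Lambda\}.$$
This is a closed $\mathcal O$-submodule of $\mathcal O^V$.

First, $M$ is closed under squaring. Let $g\in M$ and write $2g=\sum x_aP_a$. All values of $P_a$ are $1$ modulo $2$, so $\sum x_a\in2\mathcal O$. Hence $(2g)^2\in\sum x_a^2+2\Lambda=2\Lambda$, which says that $g^2\in M$.

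Next, $g_a=(P_a-1)/2$ lies in $M$. For $0<k<N$, its reduction modulo $2$ is
$$g_a(k)\equiv\sum_{s\in\mathbb F_q^*}\mathrm{Tr}(as)(1+s^{-1})^k=\sum_{i=0}^{m-1}a^{2^i}\binom{k}{2^i}=\sum_{i=0}^{m-1}a^{2^i}k_i ,$$
by Lucas's theorem. The final formula also holds for $k=0$.

By the Moore determinant, the vectors $(a^{2^i})_i$ with $a\in T$ span a space of dimension $m-1$ over $\mathbb F_q$. This space is the hyperplane of vectors with coordinate sum $0$. So for each even set $J$ there is $g\in M$ with $g(k)\equiv\sum_{i\in J}k_i \pmod 2$. The functions $g,g^2,g^4,\dots$ lie in $M$ and converge to $(1-w_J)/2$. Therefore $w_J\in\Lambda$.

It remains to compare determinants. Computing the trace of $A_aA_b$ gives
$$P_a(0)P_b(0)+(q+1)\sum_{k\in V\setminus\{0\}}P_a(k)P_b(k)=\frac{qN}2\,P_a(0)\,[a=b]. \tag{1}$$
Thus $\det(P_a(k))^2=(qN/2)^{q/2}$, while $\det(w_J(k))^2=(q/2)^{q/2}$. Since $N$ is a unit in $\mathcal O$, the inclusion of modules is an equality. ∎

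## 4. A pseudocyclic fusion is a fusion in all three bases

From now on, $\mathcal Y$ is a proper pseudocyclic fusion with $e$ classes. Put $d=n/e$. Both $d$ and $e$ are odd and at least $3$.

Let $W\subseteq\mathbb C^V$ be the Bose–Mesner algebra of $\mathcal Y$. It consists of the functions constant on the blocks of a partition of $V$. By pseudocyclicity, these blocks are $\{0\}$ and $e$ blocks of size $d$. Define the operator
$$Z=d\cdot(\text{averaging over the blocks}).$$
Its matrix has $Z(0,0)=d$, and all other entries are $0$ or $1$. For every $\kappa>0$, the operator $Z/d$ is the orthogonal projection onto $W$ for the inner product
$$\kappa\, g(0)g'(0)+\sum_{k\in V\setminus\{0\}}g(k)g'(k)$$
on real functions.

Call a real basis $1,b_1,\dots,b_n$ *balanced* if it is orthogonal for one of these inner products, and the $b_i$ have equal norms and the same nonzero value at $0$. Our three bases are balanced, with $\kappa=1/(q+1)$ for $\{P_a\}$, $\kappa=1/2$ for $\{1,C_t\}$, and $\kappa=1$ for $\{w_J\}$.

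**Lemma 3.** Suppose that $Z$ has an integer matrix in a balanced basis. Then there is an equivalence relation $\sim$ on $\{1,\dots,n\}$, with all classes of size $d$, such that $Zb_i=\sum_{j\sim i}b_j$.

*Proof.* The matrix $(z_{ij})$ of $Z$ on $1^\perp$ is symmetric, has trace $de=n$, and satisfies $Z^2=dZ$. The indicator function of $0$ lies in $W$, and its component in $1^\perp$ is a nonzero multiple of $\sum b_i$. So every row sum is $d$. Therefore
$$d\,z_{ii}=\sum_jz_{ij}^2\ \ge\ \sum_jz_{ij}=d .$$
The value of the trace forces equality for all $i$. So $z_{ii}=1$ and all $z_{ij}\in\{0,1\}$. If $z_{ij}=1$, then rows $i$ and $j$ have inner product $d$, so they coincide. ∎

**Proposition 4.**

(i) There is a subgroup $H\le(\mathbb Z/N)^\times$ of order $2d$, containing $-1$, such that $W$ consists of the $H$-invariant functions and
$$Zg(k)=\sum_{h\in H/\{\pm1\}}g(hk).$$
Moreover, $h-1$ is a unit modulo $N$ for every $h\in H\setminus\{1\}$.

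(ii) The nonempty even sets are partitioned into classes of size $d$ such that $Zw_J=\sum_{J'\sim J}w_{J'}$.

*Proof.* By (Q2), each nontrivial relation of $\mathcal Y$ is a union of $d$ relations of $\mathcal X$. By (1), $ZP_a$ is the corresponding sum of $d$ functions $P_b$ when $a\ne0$. So $Z$ has an integer matrix in the basis $\{P_a\}$.

(ii) The entries of $Z$ in the Walsh basis lie in $\mathbb Z[\frac12]$, by orthogonality. They lie in $\mathcal O$ by Lemma 2. Hence they are integers, and Lemma 3 applies.

(i) The entries of $Z$ in the basis $\{1,C_t\}$ lie in $\mathbb Z[\frac12]$, by Lemma 1. By Fourier inversion on $\mathbb Z/N$, each entry multiplied by $N$ is an algebraic integer. Hence the entries are integers.

Identify $\mathbb C[\mathbb F_q^*]$ with the algebra of functions on $\mathbb Z/N$ through $t\mapsto(k\mapsto\omega(t)^k)$. By Lemma 3, $W$ is a Schur ring. Its basic sets are $\{1\}$ and $e$ inverse-closed sets of size $2d$.

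Apply (Q3). Case (b) would give a basic set of size $4d^2$. In case (c), $|L|$ would divide both $N$ and $2d$, although $2d\mid N-1$. So the basic sets are the orbits of a group $H\le(\mathbb Z/N)^\times$.

The orbit of a generator shows that $|H|=2d$ and $-1\in H$. Thus every orbit other than $\{1\}$ is regular. This means that $\gcd(h-1,N)=1$ for $h\ne1$. The descriptions of $W$ and $Z$ follow. ∎

From now on, a *class* of even sets means one of the classes in (ii), or the trivial class $\{\emptyset\}$. An even set of size two is a *pair*.

Put $H_0=\langle-1,2\rangle$, a group of order $2m$. The group $H$ determines $\mathcal Y$. The scheme $\mathcal Y$ is a fusion of $\mathcal F$ exactly when $2\in H$, and it equals $\mathcal F$ exactly when $H=H_0$.

## 5. The Frobenius automorphism is forced

Put $K=N(N-1)/3$. Squaring the identity $N-2k=\sum_i2^i(-1)^{k_i}$ gives
$$f(k):=\sum_{0\le i<j<m}2^{i+j}w_{\{i,j\}}(k)=K-2k(N-k)\qquad(0\le k\le N). \tag{2}$$

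**Proposition 5.** The integer $m$ is prime, $m\geq5$, and $2\in H$.

*Proof.* **Step 1: a class that contains a pair contains at least $m$ pairs.**

Choose $h_0\in H$ of odd order greater than $1$. The sum $\sum_{h\in H/\{\pm1\}}h^2$ is unchanged on multiplication by $h_0^2$, and $h_0^2-1$ is a unit. So this sum is $0$ modulo $N$.

By (2), $f(k)-K\equiv2k^2\pmod N$. Hence all values of $Z(f-K)$ are divisible by $N$. As $N$ is odd, so are its Walsh coefficients, which are integers. Thus
$$N\ \Bigm|\ \sum_{\{i,j\}\in X}2^{i+j}\qquad\text{for every nontrivial class }X .$$

A nonempty sum of powers of $2$ that is divisible by $2^m-1$ has at least $m$ terms. To see this, repeatedly reduce exponents modulo $m$ and merge two equal terms. The process ends with a nonempty subsum of $1+2+\dots+2^{m-1}$ divisible by $N$, which must be the whole sum.

**Step 2: $2^j\in H$ for some divisor $j<m$ of $m$.**

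We have $w_J(2k)=w_{J-1}(k)$, and $Z$ commutes with doubling. So the rotations $J\mapsto J+i$ permute the classes.

Let $J_0=\{m-2,m-1\}$. There are only $m(m-1)/2$ pairs, so by Step 1 the class of $J_0$ has at most $(m-1)/2$ distinct rotations. It is therefore fixed by rotation through some divisor $j<m$ of $m$. So $g=Zw_{J_0}$ satisfies $g(2^jk)=g(k)$.

The two top digits of $k$ agree exactly when $k<N/4$ or $k>3N/4$. Hence
$$w_{J_0}(k)=\operatorname{sgn}\cos\frac{2\pi k}N=\frac4\pi\sum_{l\ge1}\frac{\chi_4(l)}{l}\cos\frac{2\pi lk}{N},$$
where $\chi_4$ is the nonprincipal character modulo $4$.

Take any nontrivial character of $(\mathbb Z/N)^\times/H$. Let $\theta$ be the associated primitive Dirichlet character, with conductor $N_0\mid N$ and Gauss sum $\tau(\theta)$. It is even, so
$$\sum_{x\bmod N_0}\theta(x)\,g(Nx/N_0)=d\sum_{x\bmod N_0}\theta(x)\,w_{J_0}(Nx/N_0)=\frac{4d}{\pi}\,\tau(\theta)\,L(1,\chi_4\bar\theta)\ne0 .$$
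Substituting $2^jx$ for $x$ gives $\theta(2^j)=1$. Since the character was arbitrary, $2^j\in H$.

**Step 3: conclusion.**

Suppose $j<m$ divides $m$ and $2^j\in H$. Then $2^j-1$ divides $N$, and it is a unit modulo $N$ by Proposition 4. So $j=1$.

Step 2 now gives $2\in H$. The same observation then applies to every divisor $j<m$, so $m$ is prime. Finally, $n=de\ge9$ gives $m\ge5$. ∎

Together with the remarks after Lemma 1, this proves parts 1 and 2 of the Theorem.

## 6. The classes of pairs

Sections 6–8 prove the following bound.

**Proposition 6.** If $H\ne H_0$, then $q<32d^2$.

**Throughout Sections 6–8 we assume, for a contradiction, that $H\neq H_0$ and $q\ge32d^2$.**

Since $2\in H$, every class is invariant under rotation. For $j\in\mathbb Z/m$ with $j\ne0$, let $c_j$ be the class of $\{0,j\}$. Put $c_0=\{\emptyset\}$ and $r=(m-1)/2$. Note that $c_{-j}=c_j$.

**Lemma 7.**

(a) $c_j=c_{j'}$ for some $1\le j<j'\le r$.

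(b) $c_1\ne c_2$, and there are at least three distinct classes among $c_1,\dots,c_r$.

*Proof.* For a class $X$, put
$$\mu_X=K^{-1}\sum_{\{i,j\}\in X}2^{i+j}.$$
Then $\sum_X\mu_X=1$. For $1\le j\le r$, the rotations of $\{0,j\}$ contribute $(2^j+2^{m-j})/(N-1)>2^{-j}$ to this total.

Taking second differences of (2) on $\mathbb Z/N$ gives the Fourier expansion
$$f(k)=-\frac{N-1}3+2\sum_{a=1}^n\csc^2\!\Bigl(\frac{\pi a}N\Bigr)\cos\frac{2\pi ak}N .$$
Setting $k=0$ gives $\sum_{a=1}^n\csc^2(\pi a/N)=(N^2-1)/6$. For a block $D\subseteq V\setminus\{0\}=\{1,\dots,n\}$, put
$$\nu_D=\frac6{N^2-1}\sum_{a\in D}\csc^2\frac{\pi a}{N},$$
so that $\sum_D\nu_D=1$.

Compute $2\sum_{k\in V}f(k)\,Zf(k)$ first in the Walsh basis and then in the cosine basis. This gives
$$qK^2\sum_X\mu_X^2=dK^2+\frac{dN(N-1)^2}9+2N\Bigl(\frac{N^2-1}6\Bigr)^2\sum_D\nu_D^2 .$$
The term $dK^2$ appears because $2\sum_{k\in V}$ counts $k=0$ once more than $\sum_{k\in\mathbb Z/N}$ does. Simplifying,
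$$N\sum_X\mu_X^2=d+\frac q2\sum_D\nu_D^2 . \tag{3}$$

(a) Identity (3) also holds for $\mathcal F$, whose classes are the rotation orbits. Passing from $H_0$ to $H$ strictly increases $d$, and it does not decrease $\sum\nu_D^2$. So $\sum\mu_X^2$ increases. Hence two rotation orbits of pairs lie in one class.

(b) Each block $D$ misses at least $d$ of the numbers $1,\dots,2d$. For each such number $a$ we have $\csc^2(\pi a/N)\ge N^2/(4\pi^2d^2)$. Hence
$$1-\nu_D\ge \frac{3}{2\pi^2d}>\frac1{7d}.$$
Since $\sum\nu_D^2\le\max\nu_D$, identity (3) and $q\ge32d^2$ give
$$N\sum_X\mu_X^2\le d+\frac q2-\frac q{14d}<\frac N2 .$$
If $c_1=c_2$, then $\sum\mu_X^2>9/16$. If the pairs lie in at most two classes, then $\sum\mu_X^2\ge1/2$. Both are impossible. ∎

## 7. A second multiplication on even sets

### The multiplication rule

Let $\Omega=\{0\}\cup\{t\in\mathbb C:t^N=1,\ t\ne1\}$. For $i\in\mathbb Z/m$ and $I\subseteq\mathbb Z/m$, define nowhere vanishing functions on $\Omega$ by
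$$\varepsilon_i(t)=\frac{1-t^{2^i}}{1+t^{2^i}},\qquad\varepsilon_I=\prod_{i\in I}\varepsilon_i .$$
On $\Omega$ we have $\prod_i(1+t^{2^i})=(1-t^q)/(1-t)=1$. So for even $I$,
$$\varepsilon_I(t)=\sum_{k=0}^Nw_I(k)\,t^k. \tag{4}$$

The functions $\varepsilon_I$ with $I$ even are linearly independent. Indeed, suppose $g\in\mathbb C^V$ and $\sum_{k=0}^N g(k)t^k$ vanishes on $\Omega$. Then $g(N)=g(0)=0$. So this polynomial has degree less than $N$ and has $N$ roots, and $g=0$.

For a nontrivial class $X$, put $E_X=\sum_{I\in X}\varepsilon_I$. Let $H$ act on $\Omega$ by $t\mapsto t^h$, fixing $0$. Proposition 4 and (4) give
$$\sum_{h\in H/\{\pm1\}}\varepsilon_I(t^h)=E_X(t)\qquad(I\in X). \tag{5}$$
At $t=0$, both sides equal $d$.

If $i\notin I$, then $\varepsilon_i\varepsilon_I=\varepsilon_{I\triangle\{i\}}$. If $i\in I$, let $b$ be the least positive integer with $i+b\in I$. Iterate the identity $\varepsilon_i^{-1}=-\varepsilon_i+2\varepsilon_{i+1}^{-1}$ and multiply by $\varepsilon_I$. This gives
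$$\varepsilon_i\varepsilon_I=-\varepsilon_{I\triangle\{i\}}-\sum_{0<l<b}2^l\varepsilon_{I\triangle\{i+l\}}+2^b\varepsilon_{I\triangle\{i+b\}} . \tag{6}$$

For $j\ne0$ and nontrivial classes $X,Y$, expand $\varepsilon_0\varepsilon_jE_X$ in the functions $\varepsilon_{I'}$ with $I'$ even. Let $B_j(X,Y)\in\mathbb Z$ be the sum of the coefficients with $I'\in Y$.

Now sum $\varepsilon_0\varepsilon_jE_X$ over $H/\{\pm1\}$. Since $E_X$ is $H$-invariant, (5) shows that the result is $E_{c_j}E_X$, and that $B_j(X,Y)$ is its coefficient of $E_Y$. Therefore
$$c_j=c_{j'}\quad\Longrightarrow\quad B_j(X,Y)=B_{j'}(X,Y). \tag{7}$$

### Edges

Let $X,Y$ be nontrivial classes, let $c$ be any class, and let $L\in c$. The number
$$\#\{I\in X:I\triangle L\in Y\}$$
is the coefficient of $w_L$ in $\bigl(\sum_{I\in X}w_I\bigr)\bigl(\sum_{I\in Y}w_I\bigr)\in W$. So it does not depend on the choice of $L\in c$.

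Call $(X,Y)$ a *$c$-edge* if this number is positive, and a *simple $c$-edge* if it equals $1$. A $c_0$-edge has $X=Y$. For nontrivial $c$, a simple $c$-edge is never a $c_0$-edge, because when $X=Y$ the sets $I$ and $I\triangle L$ are counted together.

**Lemma 8.** Let $L$ lie in a nontrivial class $c$. Let $\mathcal C$ be a set of at most $s$ nontrivial classes, all different from $c$. Then, for all but fewer than $(s+1)d^2$ even sets $I$, the classes of $I$ and $I\triangle L$ form a simple $c$-edge that is not a $c'$-edge for any $c'\in\mathcal C$.

*Proof.* Let $z(I,I')\ge0$ be the entries of $Z$ in the Walsh basis, and let $L'$ be a nonempty even set. Regard $w_L$ and $w_{L'}$ as multiplication operators. Compute the trace of $Zw_LZw_{L'}$ in the Walsh basis and in the standard basis:
$$\sum_{I,I'}z(I,I')\,z(I\triangle L,I'\triangle L')=\sum_{k,k'}Z(k,k')^2\,w_L(k)\,w_{L'}(k')=d^2-d+\frac q2\,[L\sim L'] .$$
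The last step uses $Z(k,k')^2=Z(k,k')$ for $(k,k')\ne(0,0)$, and Proposition 4(ii).

Taking $L'\in c'$ shows that at most $d^2-d$ sets $I$ give a $c'$-edge. Now take $L'=L$. The $q/2$ terms with $I'=I$ are each at least $1$, so at most $d^2-d$ sets $I$ give a $c$-edge that is not simple.

We also discard $I=\emptyset$ and $I=L$. In total we discard at most $(s+1)(d^2-d)+2<(s+1)d^2$ sets. ∎

We say that such an edge *avoids* the classes in $\mathcal C$. It also avoids $c_0$.

### Computing $B_j$ modulo 8

On the free abelian group with basis $\langle I\rangle$, $I\subseteq\mathbb Z/m$, define
$$U_i\langle I\rangle=[i\in I]\,\langle I\rangle,\qquad F_i\langle I\rangle=(-1)^{[i\in I]}\langle I\triangle\{i\}\rangle .$$
Operators with different indices commute. By (6), multiplication by $\varepsilon_i$ is induced by an integral operator congruent to
$$F_i-2U_iF_{i+1}-4U_i(1-U_{i+1})F_{i+2}\pmod 8 .$$

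Modulo $8$, multiplication by $\varepsilon_0\varepsilon_j$ is therefore the sum of the six terms in the table below. Each term sends $\langle I\rangle$ to a multiple of $\langle I\triangle L\rangle$, where $L$ is a fixed rotation of $\{0\}\triangle\{\ell\}$. We call $\ell$ the *type* of the term. A term of type $\ell$ contributes nothing to $B_j(X,Y)$ unless $(X,Y)$ is a $c_\ell$-edge.

Let $(X,Y)$ be a simple $c$-edge, with $c$ nontrivial. For each $\ell$ with $c_\ell=c$, there is a unique $I_\ell\in X$ with $I_\ell\triangle\{0,\ell\}\in Y$. Put
$$\sigma_\ell=(-1)^{|I_\ell\cap\{0,\ell\}|},\qquad\alpha_\ell=[-1\in I_\ell],\qquad\beta_\ell=[\ell-1\in I_\ell],\qquad\gamma_\ell=[-2\in I_\ell,\ -1\notin I_\ell].$$
Since $X$ and $Y$ are rotation invariant, the unique set for $L=\{i,i+\ell\}$ is $I_\ell+i$. This gives the last column of the table.

| Term | Type $\ell$ | Contribution to $B_j(X,Y)$ modulo 8, if $c_\ell=c$ |
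|---|---|---|
| $F_0F_j$ | $j$ | $\sigma_j$ |
| $-2U_0F_1F_j$ | $j-1$ | $-2\alpha_{j-1}\sigma_{j-1}$ |
| $-2F_0U_jF_{j+1}$ | $j+1$ | $-2\beta_{j+1}\sigma_{j+1}$ |
| $4U_0F_1U_jF_{j+1}$ | $j$ | a multiple of $4$ |
| $4U_0(1-U_1)F_2F_j$ | $j-2$ | a multiple of $4$, equal to $4\gamma_{j-2}$ if $j\ne1$ |
| $4F_0U_j(1-U_{j+1})F_{j+2}$ | $j+2$ | a multiple of $4$ |

## 8. Proof of Proposition 6

Prescribing the membership of one element leaves $q/4\ge8d^2$ even sets. Prescribing the membership of two distinct elements leaves $q/8\ge4d^2$ even sets. Once an edge $(X,Y)$ is chosen, we write $B_j$ for $B_j(X,Y)$.

**Lemma 9.** Suppose $j,j'\neq0$ and $c_j=c_{j'}$. Let $\delta=\pm1$ with $j+\delta\ne0$. Then
$$c_{j+\delta}\in\{c_j,\ c_{j-\delta},\ c_{j'-1},\ c_{j'+1}\}.$$

*Proof.* Suppose not. Apply Lemma 8 with $L=\{0,j+\delta\}$ and $s=4$. Since $q/4>5d^2$, there is a simple $c_{j+\delta}$-edge that avoids the four listed classes and has $\alpha_{j-1}=1$ (if $\delta=-1$) or $\beta_{j+1}=1$ (if $\delta=1$).

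The table gives $B_j\equiv2$ and $B_{j'}\equiv0\pmod4$. This contradicts (7). ∎

**Step 1: $c_p=c_1$ for some $p\notin\{0,\pm1\}$.**

Choose $j<j'$ as in Lemma 7(a), with $j$ minimal. Suppose $j\ge2$. Lemma 9 with $\delta=-1$, together with $c_{r+1}=c_r$, shows that $c_{j-1}=c_i$ for some $j\le i\le r$. This contradicts minimality. So $j=1$, and we take $p=j'$.

**Step 2: $c_1,c_2,c_3$ are distinct.**

We know that $c_1\ne c_2$. Suppose $c_3\in\{c_1,c_2\}$. Apply Lemma 9 successively to $j=3,\dots,m-2$, with $\delta=1$ and a suitable $j'\in\{1,2\}$. By induction, $c_j\in\{c_1,c_2\}$ for every $j\ne0$. This contradicts Lemma 7(b).

**Step 3: the neighbours of an index $j$ with $c_j=c_1$.**

Lemma 9 applied to $(1,j)$ shows that one of $c_{j-1},c_{j+1}$ is $c_2$. Applied to $(j,1)$, it then shows that the other is $c_0$, $c_1$ or $c_2$. In particular neither is $c_3$, so $c_4\ne c_1$.

If $c_{j+\delta}=c_2$, then Lemma 9 applied to $(2,j+\delta)$ gives $c_{j+2\delta}=c_3$.

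Replacing $p$ by $-p$ if necessary, we may thus assume
$$c_p=c_1,\qquad c_{p+1}=c_2,\qquad c_{p+2}=c_3,\qquad c_{p-1}\in\{c_1,c_2\}.$$

**Step 4: the case $c_{p-1}=c_2$.**

By Step 3, $c_{p-2}=c_3$. Lemma 8 with $L=\{0,p\}$ gives a simple $c_1$-edge that avoids $c_2,c_3$ and has $-1\in I_p$ and $p-1\notin I_p$. The table gives
$$B_{p+1}\equiv2\alpha_p=2,\qquad B_{p-1}\equiv2\beta_p=0\pmod4 .$$
Since $c_{p+1}=c_{p-1}$, this contradicts (7).

**Step 5: the case $c_{p-1}=c_1$.**

Since $c_p\ne c_3$, we have $p+3\ne0$. Lemma 9 applied to $(p+2,3)$ gives $c_{p+3}\in\{c_2,c_3,c_4\}$.

Apply Lemma 8 with $L=\{0,p-1\}$ and $s=3$. Since $q/8\ge4d^2$, there is a simple $c_1$-edge that avoids $c_0,c_2,c_3,c_4$ and has $-2\in I_{p-1}$ and $-1\notin I_{p-1}$. So $\alpha_{p-1}=0$ and $\gamma_{p-1}=1$. The table gives
$$B_1\equiv\sigma_1,\qquad B_p\equiv\sigma_p\pmod4,$$
$$B_2\equiv-2\alpha_1\sigma_1,\qquad B_{p+1}\equiv-2\alpha_p\sigma_p+4\pmod8 .$$
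By (7), $B_1=B_p$ and $B_2=B_{p+1}$. The first equality gives $\sigma_1=\sigma_p$. The second then gives $\alpha_1-\alpha_p\equiv2\pmod4$. This is impossible, because $\alpha_1,\alpha_p\in\{0,1\}$.

Both cases are contradictory, so Proposition 6 is proved. ∎

## 9. Proof of parts 3 and 4 of the Theorem

Suppose $\mathcal Y\ne\mathcal F$. By Propositions 5 and 6, $m\geq5$ is prime, $d$ is an odd multiple of $m$ with $d>m$, and $q<32d^2$.

**The number $N$ is prime.** By Proposition 4, $H$ embeds in the unit group modulo each prime divisor of $N$. So every divisor of $N$ is $1$ modulo $2d$.

Also $2\equiv(2^{(m+1)/2})^2\pmod N$. So $2$ is a square modulo each prime divisor of $N$, and every divisor of $N$ is $\pm1$ modulo $8$.

Suppose $N$ is composite. Since $N\equiv-1\pmod 8$, we can write
$$N=(1+2du)(1+2dv),\qquad u,v\ge1,\qquad 1+2dv\equiv1\pmod8 .$$
As $d$ is odd, $4\mid v$. From $4d^2uv<q<32d^2$ we get $u=1$ and $v=4$. Then $q=16d^2+10d+2$, that is,
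$$(16d+5)^2+7=2^{m+4}.$$
By (Q4), $d=11$ and $m=11$. This contradicts $d>m$. Hence $N$ is prime.

**Part 4.** The number $e=n/d$ divides $n/m$, and $e<q/(2d)<\sqrt{8q}$. Since $(\mathbb Z/N)^\times$ is cyclic, $e$ determines $H$, and hence $\mathcal Y$.

**The case $m=5$.** Here $n=15$, so $d=15$ and $e=1$. This is impossible, since $\mathcal Y$ is proper.

**The case $m=7$.** Here $n=63$, so $d=21$ and $e=3$. Since $19^3\equiv1\pmod{127}$, the cosets of $H_0$ in $H$ are represented by $1$, $19$ and $107$.

Put $g=Zw_{\{0,1\}}$. It is a sum of $21$ distinct Walsh functions, so $g(0)=21$ and $\sum_{k\in V}g(k)^2=64\cdot21$. Its integer values $x_1=g(1)$, $x_2$, $x_3$ on the three blocks of size $21$ therefore satisfy
$$x_1^2+x_2^2+x_3^2=43 .$$

The binary words of $1$, $19$, $107$ are $0000001$, $0010011$, $1101011$. They have $2$, $4$, $4$ cyclic digit changes respectively. So
$$x_1=(7-4)+(7-8)+(7-8)=1 .$$
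This gives $x_2^2+x_3^2=42$, which has no solution in integers.

This proves part 3 and completes the proof of the Theorem. ∎
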